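# A short proof of the Cabré–Sanchón–Spruck estimates for semistable solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the a priori estimates of Cabré, Sanchón and Spruck for semistable solutions of $-\operatorname{div}(A\nabla u)=f(u)$, with measurable $A$, directly from the inequalities of Sobolev and Hölder. Testing stability with $f$ continued by two of its tangent lines shows that $u$ solves a sublinear equation. No bootstrap and no linear regularity theory are then needed. One clause of the original statement, the $W^{1,p}$ bound with $p>2$, is false for measurable coefficients. We give a counterexample, and prove that clause for continuous coefficients.

## 1. Results

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be bounded and open. Let $L=\operatorname{div}(A\nabla\,\cdot\,)$, where $A$ is a bounded measurable symmetric matrix with $A\xi\cdot\xi\ge c_0|\xi|^2$ and $c_0>0$. Throughout, $f\in C^2([0,\infty))$ satisfies

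$$f(0)>0,\qquad f'\ge0,\qquad f''\ge0,\qquad \lim_{t\to\infty}f(t)/t=\infty .$$

A *semistable solution* is a function $0\le u\in H^1_0(\Omega)$, not assumed bounded, such that for all $\varphi\in H^1_0(\Omega)$

$$\int A\nabla u\cdot\nabla\varphi=\int f(u)\varphi,\qquad \int f'(u)\varphi^2\le\int A\nabla\varphi\cdot\nabla\varphi .$$

We call these *the equation* and *stability*. Unlabelled integrals are over $\Omega$. For $\gamma>0$, consider the growth condition

$$f'\le Kf^{\gamma}\quad\text{on }[0,\infty),\text{ for some constant }K. \tag{$G_\gamma$}$$

Since $f\ge f(0)>0$, it is equivalent to require this only for large $t$.

### Known results

The following are Theorems 1.1 and 1.2 of [CSS], where $\Omega$ is smooth and $\gamma=1\pm\varepsilon$. All bounds are independent of the semistable solution $u$.

**Theorem A.** *Assume $(G_\gamma)$ for every $\gamma>1$. Then $f'(u)$ is bounded in $L^p$ for $p<3$. If $n\le5$, then $u$ is bounded in $L^\infty$. If $n\ge6$, then $u$, $f(u)$ and $\nabla u$ are bounded in $L^p$ for, respectively,*

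$$p<\frac n{n-6},\qquad p<\frac n{n-4},\qquad p<\frac n{n-5}.$$

*In particular, $u$ is bounded in $H_0^1$ if $n\le9$.*

**Theorem B.** *Assume $(G_\gamma)$ for some $\gamma\in(0,1)$. Then $f'(u)$ is bounded in $L^{1+2/\gamma}$. If $n<2+4/\gamma$, then $u$ is bounded in $L^\infty$. Otherwise $u$, $f(u)$ and $\nabla u$ are bounded in $L^p$ for, respectively,*

$$p<\frac n{n-4-2/\gamma},\qquad p<\frac n{n-2-2/\gamma},\qquad p<\frac n{n-3-2/\gamma}.$$

*In particular, $u$ is bounded in $H_0^1$ if $n<6+4/\gamma$.*

**A necessary correction.** For measurable $A$, the gradient bounds must be restricted to $p\le2$. In Theorem A this matters only when $6\le n\le9$. Section 3 shows that they can fail for any $p>2$, and that they hold in the full stated range when $A$ is continuous on $\overline\Omega$. We prove every other assertion exactly as stated.

The proof in [CSS] first rederives estimates of Nedev [N] and then uses two further test functions. It concludes with Serrin's $L^\infty$ theorem and with Nedev's infinite bootstrap, each stage of which uses linear $L^p$ theory.

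The simplest later proof I know is Aghajani's [A, Proposition 1.3], which also treats more general growth conditions. It shortens the derivation of the integral estimates, but retains Serrin's theorem, the linear $L^p$ theory and the bootstrap.

Boundedness for $n\le9$ without a growth condition is now known for the Laplacian [CFRS] and for Lipschitz coefficients [E]. Those much longer proofs do not apply to measurable $A$.

### What is new

We prove the following single statement.

**Theorem 1.** *Assume $(G_\gamma)$ for some $\gamma>0$, and let $u$ be a semistable solution.*

*(i) $\|f'(u)\|_{1+2/\gamma}\le C$.*

*(ii) If $1<q\le2+1/\gamma$ and $q<n/2$, then*

$$\|u\|_{\frac n{n-2q}}+\|f(u)\|_{\frac n{n-2q+2}}+\|\nabla u\|_{\min\{2,\frac n{n-2q+1}\}}\le C.$$

*(iii) If $n<2+4/\gamma$, then $\|u\|_\infty\le C$.*

*The constants depend only on $n,c_0,|\Omega|,f,\gamma$ and $q$.*

Theorem A, so corrected, follows by taking $\gamma>1$ arbitrarily close to $1$ and $q=2+1/\gamma$. Indeed $q<3\le n/2$ when $n\ge6$, and (iii) covers $n\le5$ once $\gamma<4/3$. Theorem B follows with $q=2+1/\gamma$ as well, since $n\ge2+4/\gamma$ and $\gamma<1$ imply $q<n/2$. The $H^1_0$ bounds follow from (ii) when $n\le4q-2$, and from $c_0\int|\nabla u|^2\le\int f(u)u$ in case (iii).

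The main contribution is the proof, which has two simplifications.

* **An exact test function.** We continue $f$ by tangent lines at both ends. The resulting test function is admissible even for unbounded $u$, and its error term is at most an explicit constant. This replaces Lemma 2.3 of [CSS] and the two computations that follow it.
* **No bootstrap and no linear theory.** The resulting estimate says that $-Lu=F\,(1+u)^{1-1/q}$ with $F$ bounded in $L^q$. This equation is sublinear, so one power test function gives all three bounds in (ii).

As by-products, we reach the endpoint exponents in Theorem B, which [CSS] and [A] exclude, and we need no regularity of $\partial\Omega$.

**Credit.** Pairing the test functions $g(u)$ and $\int_0^u g'^2$ goes back to [CR] and [N]. Estimate (4) below appears, in slightly different forms, in [CSS] and [A]. Villegas [V] replaced Nedev's bootstrap by an absorption argument for $L=\Delta$ and $q=2$, using $W^{2,p}$ estimates. Power test functions are a standard tool for sublinear equations; see [BO]. Step 3 is the classical level-set argument, as in [LU], included to keep the proof self-contained.

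## 2. Proof of Theorem 1

Every test function below has the form $\Phi(u)$ with $\Phi$ Lipschitz, piecewise $C^1$ and $\Phi(0)=0$, so it belongs to $H^1_0(\Omega)$.

### Step 1. The tangent test function: proof of (i)

Let $t_0>0$ minimize $f(t)/t$. Then $f(t_0)=t_0f'(t_0)$, so the tangent to $f$ at $t_0$ passes through the origin. For $T\ge t_0$, let $g$ be the $C^1$ function that equals $f$ on $[t_0,T]$ and follows the tangent lines of $f$ at $t_0$ and $T$ outside that interval. Then $g$ is increasing and Lipschitz, $g(0)=0$, and

$$fg'\le f'g\quad\text{on }[t_0,\infty). \tag{1}$$

Indeed, $f'g-fg'$ vanishes on $[t_0,T]$ and has derivative $f''g\ge0$ beyond $T$. The case $T=t_0$ reads

$$f(t)\le tf'(t)\quad\text{for }t\ge t_0. \tag{2}$$

Put $H(t)=\int_0^t gg''$, so that $(gg'-H)'=g'^2$. Test stability with $g(u)$ and the equation with $(gg'-H)(u)$:

$$\int f'(u)g(u)^2\le\int g'(u)^2A\nabla u\cdot\nabla u=\int f(u)\,(gg'-H)(u).$$

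Rearranging, and discarding the set $\{u\ge t_0\}$ on the right by (1), we obtain

$$\int f(u)H(u)\le\int g(u)\,(fg'-f'g)(u)\le f(t_0)^2f'(t_0)\,|\Omega|. \tag{3}$$

Let $T\to\infty$. For $t\ge t_0$, $H(t)$ increases to $\int_{t_0}^t ff''$. Condition $(G_\gamma)$ says that $f\ge c\,(f')^{1/\gamma}$, so

$$\int_{t_0}^t ff''\ge c\int_{t_0}^t (f')^{1/\gamma}f''\ge c'f'(t)^{1+1/\gamma}\quad\text{for large }t,$$

where we used that $f'(t)\to\infty$ by (2). Hence (3) and monotone convergence give

$$\int f(u)f'(u)^{1+1/\gamma}\le C. \tag{4}$$

Using $f\ge c\,(f')^{1/\gamma}$ once more proves (i).

Now let $1\le q\le2+1/\gamma$. By (2), $f^q(1+t)^{1-q}\le f\,(f')^{q-1}\le f\,(f')^{1+1/\gamma}$ for large $t$. So (4) also gives

$$f(u)=F\,w^{1-1/q},\qquad\text{where } w=1+u\ \text{ and }\ \|F\|_q\le C. \tag{5}$$

Taking $q=1$ and using $f(t)\ge f'(t_0)t$, we get in particular $\int u\le C$.

### Step 2. One power test function: proof of (ii)

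Put

$$q'=\frac q{q-1},\qquad s=\frac{2q-2}{n-2q},\qquad r=\frac{(s+1)n}{n-2}=\frac n{n-2q}.$$

We test the equation with $w^s-1$, truncated so that all integrals are finite. For $N>1$ let

$$\varphi=\min\{w^s,Nw\},\qquad X=\int(w\varphi)^{\frac n{n-2}},\qquad E=\int A\nabla u\cdot\nabla\varphi .$$

On both branches of the minimum, $|\nabla\sqrt{w\varphi}\,|^2\le\frac{(s+1)^2}{4sc_0}A\nabla u\cdot\nabla\varphi$. Sobolev's inequality for $\sqrt{w\varphi}-1\in H^1_0(\Omega)$ therefore gives

$$X^{1-2/n}\le C(1+E)<\infty .$$

By the choice of $s$, the inequality $\varphi\le w^s$ is equivalent to $w\varphi^{q'}\le(w\varphi)^{n/(n-2)}$. So the equation, (5) and Hölder's inequality give

$$E=\int f(u)(\varphi-1)\le\|F\|_q\Big(\int w\varphi^{q'}\Big)^{1/q'}\le CX^{1-1/q}.$$

Since $1-1/q<1-2/n$, the last two displays imply $X+E\le C$. Letting $N\to\infty$,

$$\int w^r+\int w^{s-1}|\nabla u|^2\le C. \tag{6}$$

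This bounds $\|u\|_r$. It also bounds $\|\nabla u\|_2$ when $s\ge1$, which is exactly when $\frac n{n-2q+1}\ge2$. The remaining bounds follow from (5), (6) and Hölder's inequality, applied to the products

$$f(u)=F\cdot w^{1/q'}\qquad\text{and, if }s<1,\qquad|\nabla u|=\big(w^{\frac{s-1}2}|\nabla u|\big)\cdot w^{\frac{1-s}2},$$

because

$$\frac1q+\frac1{q'r}=\frac{n-2q+2}n,\qquad\frac12+\frac{1-s}{2r}=\frac{n-2q+1}n .$$

### Step 3. Level sets: proof of (iii)

Let $p=1+2/\gamma>n/2$, $\delta=\frac2n-\frac1p\in(0,1)$ and $\ell=\frac{2p}{p-1}$. Then $\ell$ is the Sobolev conjugate of $\frac2{1+\delta}\in(1,2)$. For $k\ge t_0$, put $v=(u-k)_+$ and $\mu=\mu(k)=|\{u>k\}|$.

The inequalities of Sobolev and Hölder give $\|v\|_\ell^2\le C\mu^\delta\int|\nabla v|^2$. Testing the equation with $v$, and then using (2) and (i), we get

$$\|v\|_\ell^2\le C\mu^\delta\int f'(u)(v+k)v\le C_1\mu^\delta\big(\|v\|_\ell+k\mu^{1/\ell}\big)\|v\|_\ell .$$

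Since $\mu\le C/k$, there is $k_0\ge t_0$, independent of $u$, such that $C_1\mu^\delta\le\frac12$ for $k\ge k_0$. For such $k$ we obtain $\|v\|_\ell\le Ck\mu^{\delta+1/\ell}$, and so

$$y(k):=\int v\le\mu^{1-1/\ell}\|v\|_\ell\le Ck\,\mu^{1+\delta}.$$

The function $y$ is Lipschitz, with $y'=-\mu$ almost everywhere. With $\sigma=\delta/(1+\delta)$, the last inequality says that $y^\sigma+ck^\sigma$ is nonincreasing for $k\ge k_0$ as long as $y>0$. Since $y(k_0)\le\int u\le C$, it follows that $y(k)=0$ for some $k\le C$. Thus $u\le C$. ∎

## 3. Gradient exponents above 2

In [CSS] the gradient bounds are deduced from a linear $W^{1,p}$ estimate. For $p>2$, that estimate can fail for measurable coefficients, by Meyers' example [M]. We show that the gradient bounds hold when the coefficients are continuous, and that semistability does not rescue them in general.

**Proposition 2.** *If $\Omega$ is smooth and $A$ is continuous on $\overline\Omega$, then under the hypotheses of Theorem 1(ii), $u$ is bounded in $W_0^{1,n/(n-2q+1)}(\Omega)$. The constant now also depends on $A$ and $\Omega$. In particular, the gradient bounds of Theorems A and B hold in their full stated ranges.*

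*Proof.* Let $p=n/(n-2q+1)$. By Theorem 1 we may assume $p>2$. By (ii) and Sobolev's embedding, $f(u)$ is bounded in $L^{n/(n-2q+2)}\subset W^{-1,p}$. For such $A$ and $\Omega$, it is classical that $L:W^{1,p}_0\to W^{-1,p}$ is an isomorphism for $1<p<\infty$; see [D], where VMO coefficients are allowed. By uniqueness in $H^1_0$, the $W_0^{1,p}$ solution with datum $f(u)$ is $u$ itself. ∎

**Proposition 3.** *Let $n\ge3$ and $p>2$. There are a smooth bounded domain $\Omega$ and a matrix $A$ as in Section 1 with the following property. For every $f$ as in Section 1 and all small $\lambda>0$, the nonlinearity $\lambda f$ has a bounded positive semistable solution with $\nabla u\notin L^p(\Omega)$.*

*Proof.* Let $\alpha=1-2/p$, and let $(\rho,\theta)$ be polar coordinates in the $(x_1,x_2)$-plane. Take Meyers' matrix $A=I-(1-\alpha^2)\,e_\theta\otimes e_\theta$ and a smooth bounded domain with

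$$B_1\cap\{x_1>0\}\subset\Omega\subset\{x_1>0\}.$$

Let $\zeta\in H^1_0\cap L^\infty$ solve $-L\zeta=1$, and put $M=\|\zeta\|_\infty$. If $\lambda f(M)\le1$, then $0$ is a subsolution and $\zeta$ is a supersolution of $-Lu=\lambda f(u)$. So there is a solution with $0<u\le\zeta$. It is semistable once $\lambda f'(M)$ is below the first Dirichlet eigenvalue of $-L$.

In $\Omega$ we have

$$L=\partial_\rho^2+\rho^{-1}\partial_\rho+\alpha^2\rho^{-2}\partial_\theta^2+\sum_{j\ge3}\partial_j^2,$$

so $h=\rho^\alpha\cos\theta$ satisfies $Lh=0$. Let $\chi\in C_c^\infty(B_1)$ be radial and equal to $1$ near the origin. Then $\chi h\in H^1_0(\Omega)$, and

$$L(\chi h)=h\,\big(\Delta\chi+2\alpha\rho^{-1}\partial_\rho\chi\big)$$

is bounded. Since $-Lu\ge\lambda f(0)>0$, the weak maximum principle gives $u\ge c\chi h$ for some $c>0$.

Thus $u/x_1\ge c\rho^{\alpha-1}=c\rho^{-2/p}$ in $\Omega$ near the origin, so $u/x_1\notin L^p(\Omega)$. Hardy's inequality $\|u/x_1\|_p\le\frac p{p-1}\|\partial_1u\|_p$ now shows that $\nabla u\notin L^p(\Omega)$. ∎

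For example, $\lambda(1+t)^2$ satisfies the hypotheses of both Theorems A and B. So the restriction to gradient exponents at most $2$ in Theorem 1(ii) cannot be removed.

## References

[A] A. Aghajani, *New a priori estimates for semistable solutions of semilinear elliptic equations*, Potential Anal. 44 (2016); arXiv:1508.04723.

[BO] L. Boccardo and L. Orsina, *Sublinear equations in $L^s$*, Houston J. Math. 20 (1994), 99–114.

[CFRS] X. Cabré, A. Figalli, X. Ros-Oton and J. Serra, *Stable solutions to semilinear elliptic equations are smooth up to dimension 9*, Acta Math. 224 (2020), 187–252.

[CSS] X. Cabré, M. Sanchón and J. Spruck, *A priori estimates for semistable solutions of semilinear elliptic equations*, Discrete Contin. Dyn. Syst. 36 (2016); arXiv:1407.0243. Statements and numbering refer to the arXiv version.

[CR] M. G. Crandall and P. H. Rabinowitz, *Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems*, Arch. Rational Mech. Anal. 58 (1975), 207–218.

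[D] G. Di Fazio, *$L^p$ estimates for divergence form elliptic equations with discontinuous coefficients*, Boll. Un. Mat. Ital. A (7) 10 (1996), 409–420.

[E] I. U. Erneta, *Boundary Hölder continuity of stable solutions to semilinear elliptic problems in $C^{1,1}$ domains*, arXiv:2305.07062.

[LU] O. A. Ladyzhenskaya and N. N. Ural'tseva, *Linear and Quasilinear Elliptic Equations*, Academic Press, 1968.

[M] N. G. Meyers, *An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations*, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 189–206.

[N] G. Nedev, *Regularity of the extremal solution of semilinear elliptic equations*, C. R. Acad. Sci. Paris Sér. I Math. 330 (2000), 997–1002.

[V] S. Villegas, *Boundedness of extremal solutions in dimension 4*, Adv. Math. 235 (2013); arXiv:1206.6233.
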